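\documentclass[10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\te}{\tilde{\eta}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\var}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\Sf}{sf}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Functoriality of eta forms with arbitrary kernels]{Functoriality of equivariant eta forms without assumptions on the kernels}
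\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the hypotheses on the kernels of the fiberwise Dirac operators from the functoriality formula for equivariant Bismut--Cheeger eta forms. For real-analytic data, the integral defining the eta form converges in $L^1_{\mathrm{loc}}$, however the kernels jump and whatever the index is, and the formula is an identity of currents. For smooth data, the truncated integral grows more slowly than every power of the cut-off, and the formula holds with the divergences cancelling. An example shows that this rate of growth is optimal.
\end{abstract}
\maketitle

{\bf Keywords:} Equivariant eta form; current; spectral flow; Cayley transform.

{\bf 2020 Mathematics Subject Classification:} 58J28, 58J20, 58J30, 32B20.

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

The eta invariant of Atiyah, Patodi and Singer \cite{APS} has a counterpart for families, the eta form. Bismut and Cheeger \cite{BC} met it while computing the adiabatic limit of the eta invariant of a fibration with invertible fiberwise Dirac operators, and Dai \cite{Dai} allowed kernels of constant dimension. For a composition of two submersions, their formula becomes a relation among three eta forms, known as functoriality. Bunke and Ma \cite{BM} obtained it for flat bundles with duality, and the push-forward in differential $K$-theory rests on it \cite{BS}.

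Liu \cite[Theorem 0.3]{L17} proved functoriality for $\mathrm{Spin}^c$ Dirac operators in the presence of a compact Lie group. He assumed that the kernel along the first submersion is a vector bundle, that the resulting operator along the second is invertible, and that a certain path of operators along the composition is invertible. In \cite{L23} he assumed only that the three kernels are vector bundles, and found a higher spectral flow as remainder. Under further conditions, Liu and Zhan \cite{LZ} expressed the remainder by finite-dimensional eta forms.

When the family index vanishes, one can instead perturb the operators to make them invertible \cite{MP}. Functoriality for the resulting modified eta forms is proved in \cite{L21}. Related modifications by bundles of finite rank appear in \cite{FL,Ho}. Constant rank and vanishing index remain the two standing conditions under which equivariant eta forms are defined (see \cite{LM}), and an odd family with nonzero index satisfies neither. For jumping kernels, the closest result on the unmodified eta form is due to Wittmann \cite{Wi}. She showed that it is locally integrable when the fibers are odd dimensional and one simple eigenvalue crosses zero transversally.

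Here we prove functoriality for the unmodified eta forms, with no condition on the kernels or on the indices.

Consider a fibration $W\to S$ with closed oriented fiber $Z$, and a $\mathrm{Spin}^c$ structure on $TZ$ with line bundle $L_Z$. Fix a horizontal subbundle, a metric on $TZ$, and Hermitian metrics and connections on $L_Z$ and on a vector bundle $E\to W$. Let a compact Lie group $G$ act, trivially on $S$, and preserve all of this. We call the collection a \emph{geometric family} $\mF$. It is \emph{real analytic} if the manifolds, maps, bundles, actions and geometric data are. Write $\nabla^Z$ for the pair of connections $(\nabla^{TZ},\nabla^{L_Z})$. For $g\in G$, with the characteristic forms of \cite[\S1.3]{L17}, put
\[
\Td_g(\nabla^Z)=\widehat{\mathrm A}_g(TZ,\nabla^{TZ})\wedge\ch_g(L_Z^{1/2},\nabla^{L_Z^{1/2}}).
\]
Let $B_\tau=\tau D^Z+\nabla+\tau^{-1}\mC$ be the rescaled Bismut superconnection \cite{Bi}, where $\mC$ is the curvature term and $\tau$ is the square root of the usual time. Define $\gamma_g$ by
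\begin{align}\label{e:gamma}
\psi\widetilde{\tr}\left[g\exp\left(-(d\tau\wedge\partial_\tau+B_\tau)^2\right)\right]=\ch_g(B_\tau)+d\tau\wedge\gamma_g(\tau).
\end{align}
The normalizations are recalled at the end of this introduction.

\begin{defn}
The \emph{truncated eta form} of $\mF$ is the smooth form
\begin{align}\label{e:eta}
\te_{g,\tau}(\mF)=-\int_0^\tau\gamma_g(u)\,du.
\end{align}
If it converges as a current when $\tau\to\infty$, its limit is denoted by $\te_g(\mF)$.
\end{defn}

When $\ker D^Z$ is a vector bundle, $\te_g(\mF)$ is the eta form of \cite{BC,Dai,L17}. In Section \ref{s:tame} we introduce the class of \emph{tame} families. It contains the families of constant rank, those of \cite{Wi}, and all real-analytic families.

\begin{thm}\label{t:conv}
Let $\mF$ be a geometric family, $g\in G$, and $K\subset S$ a compact set.

i) For every $\var>0$, we have $\int_0^\tau\|\gamma_g(u)\|_{L^1(K)}\,du=O(\tau^{\var})$ as $\tau\to\infty$.

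ii) If $\mF$ is tame, in particular if it is real analytic, then $\int_0^\infty\|\gamma_g(u)\|_{L^1(K)}\,du<\infty$. Thus $\te_g(\mF)$ exists in $L^1_{\mathrm{loc}}$. Moreover, $\ch_g(B_\tau)$ converges to a closed current $\mathcal I_g(\mF)$ of order zero, supported where $\ker D^Z\neq0$, and
\begin{align}\label{e:trans}
d\te_g(\mF)=\int_{Z^g}\Td_g(\nabla^Z)\wedge\ch_g(E,\nabla^E)-\mathcal I_g(\mF).
\end{align}
\end{thm}

Now let $\pi_1:W\to V$ and $\pi_2:V\to S$ be equivariant fibrations of closed manifolds, with $\mathrm{Spin}^c$ fibers $X$ and $Y$. Let $Z$ be the fiber of $\pi_2\circ\pi_1$. The group acts trivially on $S$, but need not do so on $V$. Arbitrary invariant geometric data on the three fibrations give families $\mF_X$ over $V$ and $\mF_Z$ over $S$, both twisted by $E$. They also give a family $\mF_Y(F)$ over $S$ for each equivariant Hermitian bundle with connection $F\to V$.

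The kernel of $D^X$ is no longer a bundle. We replace it by a \emph{model} $(F,\Psi)$, which is a $\Z_2$-graded bundle of finite rank containing $\ker D^X$, together with an endomorphism $\Psi$ such that $\ker\Psi=\ker D^X$ (Definition \ref{d:model}). Models always exist. If $\dim X$ is odd they live on $V\times S^1$, and $Y$ is to be read as $Y\times S^1$ in the next formula. Put
\begin{align}\label{e:middle}
\te_{g,\tau}(\mF_Y;F,\Psi)=\te_{g,\tau}(\mF_Y(F))-\int_{Y^g}\Td_g(\nabla^Y)\wedge\te_{g,\tau}(F,\Psi),
\end{align}
where $\te_{g,\tau}(F,\Psi)$ is defined by (\ref{e:gamma}) and (\ref{e:eta}) with $\tau\Psi+\nabla^F$ in place of $B_\tau$. If $\dim X$ is even and $\ker D^X$ is a bundle, then $(\ker D^X,0)$ is a model, and (\ref{e:middle}) is the usual truncated eta form of $Y$ with coefficients in $\ker D^X$.

For smooth forms on a closed manifold, we write $\alpha_\tau\simeq\beta_\tau$ if $\alpha_\tau-\beta_\tau$ is the sum of an exact form and a form tending to $0$ in $L^1$ as $\tau\to\infty$. Let ${}^0\nabla^Z$ be the pair of split connections induced by $\nabla^Y$ and $\nabla^X$, and let $\Sf_{g,\tau}$ be the spectral flow form of Definition \ref{d:sf}. Our main result, restated as Theorem \ref{t:main}, is the following.

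\begin{thm}\label{t:intro}
i) For arbitrary smooth data, every model and every $g\in G$,
\begin{multline}\label{e:main}
\te_{g,\tau}(\mF_Z)\simeq\te_{g,\tau}(\mF_Y;F,\Psi)+\int_{Y^g}\Td_g(\nabla^Y)\wedge\te_{g,\tau}(\mF_X)\\
+\int_{Z^g}\widetilde{\Td}_g({}^0\nabla^Z,\nabla^Z)\wedge\ch_g(E,\nabla^E)+\Sf_{g,\tau}.
\end{multline}

ii) For real-analytic data, the model can be chosen real analytic. Each term of (\ref{e:main}) then converges as $\tau\to\infty$, and the limits satisfy (\ref{e:main}) modulo exact currents.
\end{thm}

For even-dimensional $X$ and under the hypotheses of \cite{L17}, the last term disappears and we recover Liu's formula. For even-dimensional $X$ and $Y$, that term always reduces to finite-dimensional eta forms and the Chern character of a $K$-theory class. Both statements are in Proposition \ref{p:sf}.

One would like part ii) to hold for all smooth data. It does not, and Theorem \ref{t:conv} i) is the best possible substitute.

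\begin{thm}\label{t:sharp}
Let $\omega:[1,\infty)\to[1,\infty)$ satisfy $\omega(\tau)=O(\tau^\var)$ for every $\var>0$. There is a smooth geometric family $\mF$ of flat $2$-tori over $S^1$, with $G$ trivial, such that
\[
\lim_{\tau\to\infty}\Big|\int_{S^1}\te_{1,\tau}(\mF)\Big|=\infty,\qquad
\limsup_{\tau\to\infty}\frac1{\omega(\tau)}\Big|\int_{S^1}\te_{1,\tau}(\mF)\Big|=\infty.
\]
\end{thm}

With $\mF_X=\mF$, $Y=S^1$ and $S$ a point, the second term on the right of (\ref{e:main}) is therefore a divergent number.

The new analytic ingredient is a pointwise bound for (\ref{e:gamma}), uniform in $\tau\geq1$, by the volume element of the graph of the Cayley transform of the low-lying part of $\tau D^Z$. For bundles of finite rank, the use of the Cayley transform is due to Quillen \cite{Qu}. Finite volume arguments for the existence of characteristic currents, again in finite rank, are due to Harvey and Lawson \cite{HL}; see also \cite{Ci,CGL}. For smooth data we use the device of Yomdin \cite{Yo} of passing to Taylor polynomials on small cubes. We do not redo the adiabatic analysis. The case of an invertible perturbed family is quoted from \cite{L21}, and we reach it by adding a bundle that cancels the index, as Liu does in \cite{L23} for constant rank.

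Section 1 introduces tame families and models. Section 2 contains the precise form of the main theorem. In Section 3 we deduce it, and Theorem \ref{t:conv}, from two intermediate results, which are established in Sections 4 and 5. Section 6 contains the example.

Our conventions are those of \cite{L17}, and numbers in \cite{L17,L21} refer to the arXiv versions. We write $i=\sqrt{-1}$. The operator $\psi$ multiplies forms of degree $2j$ by $(2\pi i)^{-j}$ and forms of degree $2j+1$ by $\pi^{-1/2}(2\pi i)^{-j}$. The symbol $\widetilde{\tr}$ means the supertrace for even fibers, and the odd-degree part of the trace for odd fibers. Brackets are supercommutators. If $\alpha_0,\alpha_1$ do not contain $ds$, then $\{\alpha_0+ds\wedge\alpha_1\}^{ds}=\alpha_1$. Integration along the fiber satisfies $\int_Z\pi^*\alpha\wedge\beta=\alpha\wedge\int_Z\beta$.

\section{Equivariant eta currents}

Section 1.1 fixes a class of superconnections that is stable under the perturbations we need. Section 1.2 collects identities that hold at finite $\tau$. Tame families are defined in Section 1.3, and models are constructed in Section 1.4.

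\subsection{Admissible superconnections}

Let $\mE\to M$ be the bundle of fiberwise smooth sections of a Hermitian vector bundle on a fibration with closed Riemannian fibers. The components of a fiber have dimensions of one parity, not necessarily equal. Dimension zero is allowed, so $\mE$ may have a summand of finite rank. The element $g$ acts unitarily on each fiber of $\mE$. In the even case $\mE$ is $\Z_2$-graded. In the odd case we use, as usual, a formal odd variable.

Local trivializations of $\mE$ will come from trivializations of the fibration and of the vector bundle, with a density factor that makes the $L^2$ product constant. Let $H^k$ be the fiberwise Sobolev spaces, with norms $\|\cdot\|_k$. A family of operators has \emph{order} $j$ if it is a smooth map to $\mL(H^{k+j},H^k)$ for every $k\in\Z$.

\begin{defn}
A superconnection $\bA=D+\nabla+\mC$ commuting with $g$ is \emph{admissible} if it has the following form in some trivialization near each point. The family $D$ is self-adjoint, and is the sum of a smooth family of first order elliptic differential operators and a family of order $0$. The $1$-form $\nabla-d$ has coefficients of order $1$, and $\mC$ is a $2$-form with coefficients of order $0$.
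\end{defn}

The operator $\bA^2-D^2$ has order $2$ and positive form degree. So $(\lambda-\bA^2)^{-1}$ is a finite Neumann series, of order $-2$, and the Cauchy integral (\ref{e:cauchy}) below shows that $\exp(-\bA^2)$ is a smooth family of smoothing operators. The form $\ch_g(\bA)=\psi\widetilde{\tr}[g\exp(-\bA^2)]$ is closed, by the usual argument \cite[Chapter 9]{BGV}. Put
\[
\bA_\tau=\tau D+\nabla+\tau^{-1}\mC,\qquad\widehat\bA=d\tau\wedge\partial_\tau+\bA_\tau,\qquad
\ch_g(\widehat\bA)=\ch_g(\bA_\tau)+d\tau\wedge\gamma_g(\tau).
\]
Since $\ch_g(\widehat\bA)$ is closed, $\partial_\tau\ch_g(\bA_\tau)=d\gamma_g(\tau)$.

For a superconnection over $[0,1]_s\times M$, set $\cs_g(\bA)=-\int_0^1\{\ch_g(\bA)\}^{ds}\,ds$. The $ds$ component of the last identity gives
\begin{align}\label{e:stokes}
\partial_\tau\cs_g(\bA_\tau)=\gamma_g(\tau)|_{s=0}-\gamma_g(\tau)|_{s=1}+d\int_0^1\{\gamma_g(\tau)\}^{ds}\,ds.
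\end{align}
The \emph{transgression} of a path $\bA(s)$ is $\cs_g(ds\wedge\partial_s+\bA(s))$. For the straight path we denote it by $\cs_g(\bA(0),\bA(1))$. Two piecewise smooth paths with the same ends, whose principal symbols are positive multiples of a fixed one, are linearly homotopic. By Stokes' formula, their transgressions differ by an exact form.

\subsection{Anomaly formula and perturbations}

We allow $E$ to be $\Z_2$-graded. For odd fibers the Dirac operator is then $D_{E_+}\oplus(-D_{E_-})$. Passing to the opposite grading $E^{\op}$ changes the sign of (\ref{e:gamma}). The sum of two families is their disjoint union. A \emph{geometric bundle} is a graded Hermitian $G$-bundle of finite rank with an invariant Hermitian connection. We regard it as an even family with one-point fibers; its truncated eta form is zero. If $G$ acts nontrivially on the base $V$, the forms attached to $g$ are those of the family restricted to $V^g$.

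As $\tau\to0$, the form $\gamma_g(\tau)$ of a geometric family stays bounded, and $\ch_g(B_\tau)$ converges to the local index form \cite[Theorem 1.2 and \S1.4]{L17}. No assumption on the kernel is involved. Hence
\begin{align}\label{e:local}
d\te_{g,\tau}(\mF)=\int_{Z^g}\Td_g(\nabla^Z)\wedge\ch_g(E,\nabla^E)-\ch_g(B_\tau).
\end{align}

Suppose that $\mF_0$ and $\mF_1$ differ only in the horizontal subbundle, the metric on $TZ$ and the connection on $L_Z$. Affine interpolation gives a geometric family over $[0,1]\times S$, with Bismut superconnection $\widetilde B$. Write $\cs_{g,\tau}(\mF_0,\mF_1)=\cs_g(\widetilde B_\tau)$. Another interpolation changes this by an exact form. Integrating (\ref{e:stokes}) from $0$ to $\tau$, we get, modulo exact forms,
\begin{align}\label{e:anomaly}
\te_{g,\tau}(\mF_1)-\te_{g,\tau}(\mF_0)=\int_{Z^g}\widetilde{\Td}_g(\nabla_0^Z,\nabla_1^Z)\wedge\ch_g(E,\nabla^E)+\cs_{g,\tau}(\mF_0,\mF_1).
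\end{align}
Here $\widetilde{\Td}_g(\nabla_0^Z,\nabla_1^Z)$ is the Chern--Simons form, whose differential is $\Td_g(\nabla_1^Z)-\Td_g(\nabla_0^Z)$.

A \emph{perturbation} of $\mF$ is an invariant self-adjoint family $A$ of order $0$, odd in the even case, such that $D^Z+A$ is invertible. Let $\chi$ be smooth, equal to $0$ on $(0,1]$ and to $1$ on $[2,\infty)$. The perturbed eta form $\te_g(\mF,A)$ of \cite{MP,L21} is the transgression of the path $B_\tau+\tau\chi(\tau)A$, $0<\tau<\infty$. It is smooth, and the tail of its integral tends to zero uniformly on a closed base. By path independence,
\begin{align}\label{e:pert}
\te_g(\mF,A)\simeq\te_{g,\tau}(\mF)+\cs_g(B_\tau,B_\tau+\tau A).
\end{align}

Let $\sigma$ be the odd involution exchanging the two lines of $\C^{1|1}$. In the even case it acts on $\mE\widehat\otimes\C^{1|1}=\mE\oplus\mE^{\op}$, and we then also write $\sigma_{\mE}$. For every real function $f$ on the base,
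\begin{align}\label{e:zero}
\ch_g(\bA\widehat\otimes1+f\sigma)=0.
\end{align}
Indeed the curvature is $\bA^2+f^2+df\,\sigma$, and both $1$ and $\sigma$ have supertrace zero on $\C^{1|1}$. The base may include the parameters $s$ and $\tau$.

\subsection{Tame families}\label{s:tame}

Let $\bA$ be admissible and $b_0\in M$. Choose $a>0$ such that $\pm a$ are not eigenvalues of $D_{b_0}$. Near $b_0$, the spectral projection $\Pi$ of $D$ for $(-a,a)$ is smooth and of finite rank. In a smooth orthonormal frame of $\im\Pi$, the operator $D$ is a Hermitian matrix $\Phi(b)$. We call $\Phi$ a \emph{local matrix} of $D$.

\begin{defn}
The family $D$ is \emph{tame} if near each point it has a local matrix which is real analytic in some smooth coordinate system. A superconnection or a geometric family is tame if its family $D$ is.
\end{defn}

\begin{prop}\label{p:tame}
Each of the following conditions implies that $D$ is tame.

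a) The dimension of $\ker D$ is locally constant.

b) The group acts trivially on $M$, and for each $b$ the compressions of $[\nabla_U,D]$ to $\ker D_b$, $U\in T_bM$, exhaust the invariant self-adjoint endomorphisms of $\ker D_b$ (the odd ones, in the even case).

c) In suitable local trivializations, $b\mapsto D_b\in\mL(H^1,H^0)$ is real analytic.

Every real-analytic geometric family satisfies c).
\end{prop}

\begin{proof}
In cases a) and b), take $a$ so small that $\im\Pi_{b_0}=\ker D_{b_0}$. In case a), $\Phi=0$. In case b), trivialize $\im\Pi$ as a (graded) unitary $G$-bundle. Then $\Phi$ is a submersion at $b_0$ to the indicated space of endomorphisms, so it is linear in suitable coordinates. In case c), the Riesz projection $\Pi$ is analytic, and the Gram--Schmidt process gives an analytic frame.

For a real-analytic geometric family, trivialize by horizontal lifts of coordinate rays and by parallel transport. These solve analytic differential equations, so the coefficients of $D$ become analytic. As the fiber is compact, c) follows.
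\end{proof}

\subsection{Models of the kernel}\label{s:model}

Let $\mF_X$ be an even geometric family over a closed $G$-manifold $V$, with bundle $\mE_X$ and Bismut superconnection $B$. Given a geometric bundle $N$ on $V$, possibly zero, put
\begin{align}\label{e:stab}
\mE=\mE_X\oplus N\oplus N^{\op},\qquad\bB=B\oplus(\sigma_N+\nabla^{N\oplus N^{\op}})=:D+\nabla+\mC.
\end{align}
Then $\ker D=\ker D^X$, and $\ch_g(\widehat\bB)=\ch_g(\widehat B)$ by (\ref{e:zero}).

\begin{defn}\label{d:model}
Let $F\subset\mE$ be a smooth graded $G$-subbundle of finite rank, with orthogonal projection $P$, and let $Q=1-P$. Suppose that
\begin{enumerate}
\item[(M1)] $\delta:=QDQ$ maps $F^\perp\cap H^1$ bijectively onto the $L^2$ complement $F^\perp$;
\item[(M2)] $\|Qh\|_1\leq C\|Dh\|_0$ for all $h\in H^1$, uniformly on $V$.
\end{enumerate}
Equip $F$ with the $L^2$ metric, and set
\begin{align}\label{e:schur}
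\nabla^F=P\nabla P,\qquad\beta=QDP,\qquad\Psi=PDP-\beta^*\delta^{-1}\beta.
\end{align}
We call $(F,\Psi)$ a \emph{model} of $\mF_X$. For real-analytic $\mF_X$, the model is \emph{real analytic} if $N$ is, and if $P$ is an analytic map to each $\mL(H^{-k},H^k)$ in analytic trivializations.
\end{defn}

For $x\in F$ we have $D(x-\delta^{-1}\beta x)=\Psi x$. So (M2) gives $\|\delta^{-1}\beta x\|_1\leq C\|\Psi x\|_0$, and therefore
\begin{align}\label{e:beta}
\|\beta x\|_0\leq C\|\Psi x\|_0.
\end{align}
It follows from (M2) and (\ref{e:beta}) that $\ker\Psi=\ker D^X$. If $\ker D^X$ is a bundle, then $F=\ker D^X$ is a model, with $N=0$ and $\Psi=0$.

The next proof applies the stabilization of Atiyah and Singer \cite{AS} twice. The second application is what gives (M2) on both halves of $\mE$.

\begin{prop}\label{p:model}
Every even family over $V$ has a model. A real-analytic one has a real-analytic model.
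\end{prop}

\begin{proof}
Let $L$ be $D^+$ or $D^-$. Let $K$ be a $G$-subbundle of finite rank of its target, such that $K+\im L$ is the whole target at every point. Write $Q_K$ for the projection onto $K^\perp$. Then $Q_KL:H^1\to K^\perp$ is Fredholm and onto, so its kernel $L^{-1}K$ has locally constant dimension. This is also the kernel of the self-adjoint elliptic family $L^*Q_KL$. Hence it consists of smooth sections, and the projection onto it is locally a Riesz projection. Thus $L^{-1}K$ is a smooth $G$-subbundle, and it is analytic if $K$ and $L$ are. The nonzero spectrum of $L^*Q_KL$ is bounded away from zero on $V$. Together with the elliptic estimate, this gives
\begin{align}\label{e:preimage}
\|Q_{L^{-1}K}h\|_1\leq C\|Q_KLh\|_0\leq C\|Lh\|_0.
\end{align}

Sections of $\mE_X^-$ are sections of a vector bundle on the total space $W$. Let $N_0$ be the sum of the first $k$ eigenspaces of an invariant connection Laplacian on that bundle, and let $e_v:N_0\to\mE^-_{X,v}$ be restriction to the fiber. The eigensections span a dense subspace of the smooth sections. So for each $v$, the equality $e_v(N_0)+\im D_v^{X,+}=\mE^-_{X,v}$ holds when $k$ is large. This condition is open in $v$ and $V$ is compact, so one $k$ serves for all $v$. In the analytic case we take an analytic Laplacian, whose eigensections are analytic.

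Let $N=V\times N_0$, purely even, with the trivial connection. The graph of $e$ is a $G$-subbundle $F_0$ of $\mE^-=\mE_X^-\oplus N^{\op}$. Since $\im D^+=\im D^{X,+}\oplus N^{\op}$, we have $F_0+\im D^+=\mE^-$. Put
\[
F^+=(D^+)^{-1}F_0,\qquad F^-=(D^-)^{-1}F^+.
\]
The first paragraph applies to $F^-$ too, because $F^+$ contains $\ker D^+=(\im D^-)^\perp$. The two instances of (\ref{e:preimage}) give (M2). One half of $\delta$ is the restriction of the surjection $Q_{F^+}D^-$ to the orthogonal complement of its kernel, and the other half is its adjoint. This gives (M1).
\end{proof}

To a model we attach the geometric bundle $E_0=N\oplus N^{\op}\oplus F^{\op}$ and the family $\mF_X'=\mF_X+E_0$. The bundle of sections of $\mF_X'$ is
\[
\mE_X\oplus E_0=\mE\oplus F^{\op}=F^\perp\oplus(F\oplus F^{\op}).
\]
We define a perturbation $A$ of $\mF_X'$ by
\begin{align}\label{e:A}
(D^X\oplus0)+A=\delta\oplus\sigma_F.
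\end{align}
It is smoothing and of finite rank.

For a real-analytic model, the projections to $F$ of analytic sections of $\mE$ provide local frames. Their transition functions are analytic, and so are the metric, $\nabla^F$ and $\Psi$ in these frames. The family $A$ is analytic as well.

\section{Functoriality of equivariant eta forms}

We now define the spectral flow term and formulate the main theorem. We then reduce the theorem to the case of even-dimensional $X$.

\subsection{The main theorem}\label{s:statement}

We keep the two fibrations of the introduction. The $\mathrm{Spin}^c$ structure on $TZ\cong\pi_1^*TY\oplus TX$ is the product one. After rescaling $L_Z=\pi_1^*L_Y\otimes L_X$, we may assume that it carries the product metric. The other data of $\mF_Z$ are arbitrary. The pair ${}^0\nabla^Z$ consists of $\pi_1^*\nabla^{TY}\oplus\nabla^{TX}$ and the tensor product connection on $L_Z$.

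For $T\geq1$, let $\mF_{Z,T}$ be the \emph{composite family} of $\mF_X$. Its horizontal subbundle is the horizontal lift to $W$ of that of $V$. Its vertical metric is $\pi_1^*g^{TY}\oplus T^{-2}g^{TX}$, and $L_Z$ has the tensor product connection. Call its pair of connections $\nabla^Z_T$. As in \cite{L17}, we identify the spinors for different $T$ and use the $L^2$ product of $T=1$.

Suppose first that $\dim X$ is even, and fix a model of $\mF_X$. The composite family of $\mF_X'$ is $\mF'_{Z,T}=\mF_{Z,T}+\mF_Y(E_0)$. Let $B^T$ be its Bismut superconnection, and put $A_T=T(1\widehat\otimes A)$. By Theorem \ref{t:liu} below, there is $T_0$ such that $A_T$ is a perturbation of $\mF'_{Z,T}$ for $T\geq T_0$. Fix any such $T$.

\begin{defn}\label{d:sf}
The \emph{spectral flow form} is
\begin{align}\label{e:sf}
\Sf_{g,\tau}=\cs_g(B^T_\tau+\tau A_T,B^T_\tau)+\cs_{g,\tau}(\mF_{Z,T},\mF_Z).
\end{align}
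\end{defn}

The underlying path $D_s$ starts at an invertible family and ends at the Dirac family of $\mF_Z+\mF_Y(E_0)$. If $S$ is a point and $\dim Z$ is odd, (\ref{e:sf}) is the familiar integral $\pi^{-1/2}\tau\int\tr[g\dot D_s\exp(-\tau^2D_s^2)]\,ds$ for the spectral flow \cite{Ge}.

If $\dim X$ is odd, we suspend. Let $\mathcal P$ be a Hermitian line bundle of degree one on $S^1_\phi\times S^1_\theta$, with a real-analytic Hermitian connection. Let $G$ act trivially on it, and set
\begin{align}\label{e:susp}
W^\sharp=W\times S^1_\phi\times S^1_\theta,\qquad V^\sharp=V\times S^1_\theta,\qquad E^\sharp=E\otimes\mathcal P.
\end{align}
The fibers are $X^\sharp=X\times S^1_\phi$ and $Y^\sharp=Y\times S^1_\theta$. We give the circles their standard metrics and spin structures, and use product data on all three fibrations. In this case a model of $\mF_X$ means a model of the even family $\mF_X^\sharp$, and the terms (\ref{e:middle}) and (\ref{e:sf}) are those of the suspended data.

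\begin{thm}\label{t:main}
Let $X$ and $Y$ have arbitrary dimensions, let $(F,\Psi)$ be a model of $\mF_X$, let $T\geq T_0$, and let $g\in G$.

i) Formula (\ref{e:main}) holds.

ii) Suppose that the data and the model are real analytic. Then all the truncated eta forms in (\ref{e:middle}) and (\ref{e:main}) converge in $L^1$, and $\Sf_{g,\tau}$ converges to a current $\Sf_g$ of order zero. Modulo exact currents on $S$,
\begin{multline}\label{e:limit}
\te_g(\mF_Z)=\te_g(\mF_Y;F,\Psi)+\int_{Y^g}\Td_g(\nabla^Y)\wedge\te_g(\mF_X)\\
+\int_{Z^g}\widetilde{\Td}_g({}^0\nabla^Z,\nabla^Z)\wedge\ch_g(E,\nabla^E)+\Sf_g.
\end{multline}
\end{thm}

The next proposition describes the last term.

\begin{prop}\label{p:sf}
i) On the open subset of $S$ over which all the $D_s$ are invertible, $\Sf_{g,\tau}\to0$ locally uniformly.

ii) Let $\dim X$ be even, and make the assumptions of \cite{L17}: $F=\ker D^X$ is a bundle, the Dirac operator $D^Y$ of $\mF_Y(F)$ is invertible, and for large $T$ some path of geometric data with invertible Dirac operators joins $\mF_{Z,T}$ to $\mF_Z$. Then $\Sf_{g,\tau}\simeq0$ for the model $(F,0)$ and large $T$.

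iii) Let $\dim X$ and $\dim Y$ be even, with arbitrary smooth data. Let $(F_Z,\Psi_Z)$ and $(F_Y,\Psi_Y)$ be models of $\mF_Z$ and $\mF_Y(F)$. There are a geometric bundle $N_1$ on $S$, a perturbation $\iota$ of $F_1=F_Y\oplus F_Z^{\op}\oplus N_1\oplus N_1^{\op}$, and $x\in K_G^1(S)$, such that for all $g\in G$,
\[
\Sf_{g,\tau}\simeq\te_{g,\tau}(F_Z,\Psi_Z)-\te_{g,\tau}(F_Y,\Psi_Y)+\te_g(F_1,\iota)+\ch_g(x).
\]
\end{prop}

When $\dim X$ is odd and all the kernels are bundles, the suspension can be avoided; see \cite{L23}.

\subsection{Reduction to even-dimensional $X$}\label{s:reduce}

\begin{lemma}\label{l:susp}
If $\dim X$ is odd, then for every $\tau>0$,
\[
\te_{g,\tau}(\mF_Z^\sharp)=\te_{g,\tau}(\mF_Z),\qquad\int_{S^1_\theta}\te_{g,\tau}(\mF_X^\sharp)=\te_{g,\tau}(\mF_X).
\]
\end{lemma}

\begin{proof}
For a product of two families, $\widehat B^2$ is the sum of two commuting operators, one for each factor.

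Since $X^\sharp$ is even dimensional, the fiber $Z^\sharp$ is $Z\times(S^1_\phi\times S^1_\theta)$ as an oriented manifold. By the McKean--Singer formula, the torus multiplies $\ch_g(\widehat B)$ by its index, which is $1$. This proves the first identity.

The family $\mF_X^\sharp$ is the product of $\mF_X$ with a family of circles over $S^1_\theta$. Let $B^\sharp$ and $B^\circ$ be the superconnections of $\mF_X^\sharp$ and of this family of circles. For odd elements $a,b$ of two Clifford algebras of odd dimension, $\tr_s[ab]=2i\tr[a]\tr[b]$, while even elements give zero \cite[\S1.1]{L17}. The factor $2i$ is absorbed by $\psi$, and moving an odd form past $a$ produces a sign. Thus
\[
\ch_g(\widehat{B^\sharp})=-\ch_g(\widehat B)\wedge\ch(\widehat{B^\circ}).
\]
The last factor is a $1$-form. By (\ref{e:local}), its integral over $S^1_\theta$ is $\int_{S^1_\theta\times S^1_\phi}c_1(\mathcal P)=-1$. The second identity follows by taking $d\tau$ components.
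\end{proof}

The Chern--Simons term in (\ref{e:main}) is also unchanged by (\ref{e:susp}), since the added connections are trivial and $\mathcal P$ has degree one. Hence Theorem \ref{t:main} i) for the suspended data is Theorem \ref{t:main} i) for the original data. Part ii) transfers in the same way, because suspension preserves analyticity and Theorem \ref{t:conv} applies to $\mF_X$ in either parity. From now on $\dim X$ is even.

\section{Proof of Theorem \ref{t:main}}

Section 3.1 lists three results on which the argument depends. In Section 3.2 we derive Theorems \ref{t:conv} and \ref{t:main} from them, and in Section 3.3 we derive Proposition \ref{p:sf}.

\subsection{Intermediate results}

The first result is proved in Section 4. Given an admissible superconnection, put $R=(1+\tau^2D^2)^{-1/2}$.

\begin{thm}\label{t:est}
Let $\bA$ be admissible over $M$, let $K\subset M$ be compact, and let $\var>0$. The following hold for $\tau\geq1$, with $L^1$ norms taken on $K$.

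i) $\|\ch_g(\bA_\tau)\|_{L^1}+\int_\tau^{2\tau}\|\gamma_g(u)\|_{L^1}\,du=O(\tau^\var)$.

ii) If $\bA$ is tame, then $\|\ch_g(\bA_\tau)\|_{L^1}$ is bounded and $\int_1^\infty\|\gamma_g(u)\|_{L^1}\,du<\infty$.

iii) If $D$ is invertible on $K$, then $\ch_g(\widehat\bA)=O(\tau^{-k})$ uniformly on $K$, for every $k$.

iv) Suppose that $M=\R\times M'$, that $\bA=ds\wedge\partial_s+\bA(s)$, and that the operator norm of $R\,(\partial_s\bA_\tau(s))\,R$ on $H^0$ is $O(\tau^{-1})$ uniformly on $K$. Then
\[
\|\{\ch_g(\bA_\tau)\}^{ds}\|_{L^1}+\int_\tau^{2\tau}\|\{\gamma_g(u)\}^{ds}\|_{L^1}\,du=O(\tau^{\var-1}).
\]
\end{thm}

The second, proved in Section 5, says that a model carries the whole divergence of the eta form.

\begin{thm}\label{t:bridge}
Let $\mF_X$ be any smooth even family over $V$, with a model $(F,\Psi)$, and let $A$ be as in (\ref{e:A}). Then $\te_{g,\tau}(\mF_X)-\te_{g,\tau}(F,\Psi)$ converges as a current on $V^g$, and
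\begin{align}\label{e:bridge}
\te_{g,\tau}(\mF_X)-\te_{g,\tau}(F,\Psi)\simeq\te_g(\mF_X',A).
\end{align}
\end{thm}

The third is quoted from \cite{L21}, where graded coefficients and fibers with components of different dimensions, including zero, are allowed.

\begin{thm}[Liu]\label{t:liu}
i) Let $\mF_0,\mF_1$ be families over the closed manifold $S$ as in (\ref{e:anomaly}), with perturbations $A_0,A_1$ that are pseudodifferential or of the type in ii). There is $x\in K^*_G(S)$ such that for all $g\in G$, modulo exact forms,
\[
\te_g(\mF_1,A_1)-\te_g(\mF_0,A_0)=\int_{Z^g}\widetilde{\Td}_g(\nabla_0^Z,\nabla_1^Z)\wedge\ch_g(E,\nabla^E)+\ch_g(x).
\]

ii) Let $\mF_X'$ be a geometric family over $V$ with a smoothing perturbation $A$. There is $T_0\geq1$ such that for $T\geq T_0$, the operator $A_T=T(1\widehat\otimes A)$ is a perturbation of the composite family $\mF'_{Z,T}$ and, modulo exact forms,
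\begin{multline}\label{e:liu}
\te_g(\mF'_{Z,T},A_T)=\int_{Y^g}\Td_g(\nabla^Y)\wedge\te_g(\mF_X',A)\\
+\int_{Z^g}\widetilde{\Td}_g({}^0\nabla^Z,\nabla^Z_T)\wedge\ch_g(E,\nabla^E),
\end{multline}
where $Z$ and $E$ are those of $\mF'_{Z,T}$.
\end{thm}

Part i) is \cite[Theorem 0.2]{L21}. Part ii) is \cite[Theorem 0.3]{L21} after subtracting i) for the pair $\mF'_{Z,T},\mF'_{Z,1}$; the same higher spectral flow occurs in both formulas and cancels. For $\mF_X'=\mF_X+E_0$, the summand $E_0$ does not contribute to the last integral in (\ref{e:liu}), because the two pairs of connections agree there.

\subsection{Proof of Theorems \ref{t:conv} and \ref{t:main}}

Theorem \ref{t:conv} i) follows by summing Theorem \ref{t:est} i) over dyadic intervals. In the tame case, Theorem \ref{t:est} ii) gives the convergence in $L^1_{\mathrm{loc}}$. By (\ref{e:local}), $\ch_g(B_\tau)$ then converges as a current and (\ref{e:trans}) holds. The limit has order zero because $\ch_g(B_\tau)$ is locally bounded in $L^1$. The statement on its support follows from Theorem \ref{t:est} iii). With Proposition \ref{p:tame}, this proves Theorem \ref{t:conv}.

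We turn to Theorem \ref{t:main} i). The contributions of $N$ and $N^{\op}$ cancel, so
\[
\te_{g,\tau}(\mF'_{Z,T})=\te_{g,\tau}(\mF_{Z,T})-\te_{g,\tau}(\mF_Y(F)).
\]
Apply (\ref{e:pert}) to $(\mF'_{Z,T},A_T)$, and (\ref{e:anomaly}) to $(\mF_{Z,T},\mF_Z)$. In view of (\ref{e:sf}), the result is
\begin{multline}\label{e:step}
\te_{g,\tau}(\mF_Z)\simeq\te_{g,\tau}(\mF_Y(F))+\te_g(\mF'_{Z,T},A_T)\\
+\int_{Z^g}\widetilde{\Td}_g(\nabla_T^Z,\nabla^Z)\wedge\ch_g(E,\nabla^E)+\Sf_{g,\tau}.
\end{multline}
Substitute (\ref{e:liu}) into (\ref{e:step}). The two Chern--Simons forms add up to $\widetilde{\Td}_g({}^0\nabla^Z,\nabla^Z)$, modulo exact forms. The map $\alpha\mapsto\int_{Y^g}\Td_g(\nabla^Y)\wedge\alpha$ commutes with $d$ and is bounded from $L^1(V^g)$ to $L^1(S)$, so it respects $\simeq$. We may therefore insert (\ref{e:bridge}), and we obtain (\ref{e:main}).

Now let the data and the model be real analytic. Then $V^g$ is an analytic submanifold. By Proposition \ref{p:tame}, the families $\mF_Z$ and $\mF_Y(F)$ are tame, and so are the restrictions of $\mF_X$ and $\Psi$ to $V^g$. Their eta forms converge in $L^1$ by Theorem \ref{t:est} ii).

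Each summand of (\ref{e:sf}) has the form $\cs_g(\bA_\tau)$, where $\bA$ is admissible over $J\times S$ for an open interval $J\supset[0,1]$. We claim that $\bA$ satisfies condition c) of Proposition \ref{p:tame}. For the second summand, $\bA$ comes from a real-analytic geometric family. For the first, trivialize by the horizontal lifts of $\mF'_{Z,T}$, which respect $\pi_1$. Then $1\widehat\otimes A$ is a field of bounded operators depending analytically on $(b,y)$, with $y$ in the compact manifold $Y$. It is therefore analytic in $b$ as an operator on $H^0$, which proves the claim.

Condition c) is inherited by the restrictions to $s=0$ and $s=1$. Integrate (\ref{e:stokes}) from $1$ to $\tau$. By Theorem \ref{t:est} ii), the integrals of $\gamma_g|_{s=0}$, of $\gamma_g|_{s=1}$ and of $\int_0^1\{\gamma_g\}^{ds}ds$ converge in $L^1(S)$. Hence $\Sf_{g,\tau}$ converges as a current. The same theorem bounds it in $L^1$, so the limit has order zero.

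Finally, by de Rham's theorem, exact currents on a closed manifold form a weakly closed subspace. Thus (\ref{e:main}) passes to the limit and gives (\ref{e:limit}). \qed

\subsection{Proof of Proposition \ref{p:sf}}

Part i) follows from Theorem \ref{t:est} iii).

In ii), the second summand of (\ref{e:sf}) is $\simeq0$, since we may compute it along the invertible path. Here $A=\sigma_F$. So it remains to see that for large $T$ and all $s\in[0,1]$, the Dirac operator of $\mF'_{Z,T}$ plus $sT\sigma_F$ is invertible. Split its domain according to $(F\oplus F^{\op})\oplus F^\perp$. By \cite[\S4.1]{L17}, the Dirac operator of $\mF_{Z,T}$ is $D^Z_T=TD^X+D^H+O(T^{-1})$, where $PD^HP=D^Y$ and $[D^H,P]$ is bounded. So the off-diagonal blocks are bounded uniformly in $T$.

Up to $O(T^{-1})$, the first diagonal block is an operator whose square is $(D^Y)^2+s^2T^2$. This block is thus bounded below by a positive constant. By \cite[Lemma 4.3]{L17}, $\|D_T^ZQh\|_0^2\geq(cT^2-C)\|Qh\|_0^2$, so the second diagonal block is bounded below by $c'T$. A vector $(h_1,h_2)$ in the kernel therefore satisfies $\|h_1\|_0\leq C\|h_2\|_0\leq C'T^{-1}\|h_1\|_0$, and it vanishes for large $T$.

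For iii), let $(\mF_Z+E_Z,A_Z)$ and $(\mF_Y(F)+E_Y,A_Y)$ be attached to the two models as in (\ref{e:A}). The existence of the perturbations $A_Z$, $A_T$ and $A_Y$ shows that
\[
[F_Z]=\ind\mF_Z=\ind\mF_Y(F)=[F_Y]\quad\text{in }K^0_G(S).
\]
So $F_1=E_Z\oplus E_Y^{\op}\oplus N'\oplus N'^{\op}$ has a perturbation $\iota$ for a suitable $N'$, and $F_1$ has the form stated. Apply Theorem \ref{t:liu} i) to the following two families. The first is $\mF'_{Z,T}+F_1$, perturbed by $A_T\oplus\iota$. The second is $\mF_Z+\mF_Y(E_0)+F_1$, perturbed by $A_Z\oplus A_Y\oplus\sigma_N\oplus\sigma_{N'}$. By (\ref{e:zero}) and Theorem \ref{t:bridge}, the eta form of the second is
\[
\simeq\te_{g,\tau}(\mF_Z)-\te_{g,\tau}(F_Z,\Psi_Z)-\te_{g,\tau}(\mF_Y(F))+\te_{g,\tau}(F_Y,\Psi_Y).
\]
Comparison with (\ref{e:step}) gives iii). \qed

\section{Proof of Theorem \ref{t:est}}

In Section 4.1 we bound $\ch_g(\widehat\bA)$ by Jacobians of a finite-dimensional map. These Jacobians are integrated in Section 4.2, and Section 4.3 combines the two steps.

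The theorem is local. We work on a closed cube $K_0$ of side at most $1$, in coordinates $b=(b^1,\dots,b^q)$. On a neighborhood of $K_0$ we fix a trivialization of $\mE$, and $a,\Pi,\Phi$ as in Section \ref{s:tame}. In case ii) we choose $\Phi$ analytic, and in case iii) we choose $a$ so that $\Pi=0$.

\subsection{A pointwise estimate}

Set
\[
\rho=(\tau\Phi+i)^{-1}.
\]
Up to an affine change, this is the Cayley transform of $\tau\Phi$. Its norm is at most $1$. Let $y=(y_1,\dots,y_l)$ be the list consisting of $b^1,\dots,b^q$, of $\tau^{-1}$, and of the real and imaginary parts of the entries of $\rho$. It is a bounded map on $[1,\infty)\times K_0$.

Call a form on $[1,\infty)\times K_0$ \emph{controlled} if it can be written as $\sum_Idy^I\,a_I$ with uniformly bounded coefficients $a_I$. The coefficients may be numbers or operators on $H^0$.

\begin{lemma}\label{l:point}
The form $\ch_g(\widehat\bA)$ is controlled. If $\Pi=0$, so is $\tau^k\ch_g(\widehat\bA)$ for every $k$. Under the hypothesis of Theorem \ref{t:est} iv), so is $\tau\,ds\wedge\{\ch_g(\widehat\bA)\}^{ds}$, over $K\cap K_0$.
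\end{lemma}

\begin{proof}
The elliptic estimate $\|h\|_1\leq C(\|Dh\|_0+\|h\|_0)$ and the spectral theorem give, for $\tau\geq1$,
\begin{align}\label{e:R}
\|R\|_{H^0\to H^1}\leq C,\qquad\|(1-\Pi)R\|_{H^0\to H^1}\leq C/\tau.
\end{align}
By duality the same bounds hold from $H^{-1}$ to $H^0$. Write $\widehat\bA^2=\tau^2D^2+\mN$, where
\begin{align}\label{e:N}
\mN=d\tau\wedge D+\tau[\nabla,D]+\nabla^2+[D,\mC]+d(\tau^{-1})\wedge\mC+\tau^{-1}[\nabla,\mC]+\tau^{-2}\mC^2.
\end{align}

\emph{Step 1: the form $\Theta=R\mN R$ is controlled.} The last five terms of (\ref{e:N}) are forms in $db$ and $d(\tau^{-1})$ whose coefficients are uniformly bounded from $H^1$ to $H^{-1}$. By (\ref{e:R}), they give controlled contributions.

Split the first two terms into blocks with respect to $\Pi$ and $1-\Pi$. The operator $RDR$ is block diagonal, and $\|(1-\Pi)RDR\|\leq a^{-1}\tau^{-2}$. So $d\tau\wedge(1-\Pi)RDR$ is a bounded multiple of $d(\tau^{-1})$. The three blocks of $\tau R[\nabla,D]R$ that involve $1-\Pi$ are bounded, by (\ref{e:R}).

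There remains the block on $\im\Pi$. Let $\Gamma$ be the connection form of $\Pi\nabla\Pi$ in the chosen frame. Since $\Pi$ commutes with $D$, this block is
\[
R\,d(\tau\Phi)\,R+R\,[\Gamma,\tau\Phi]\,R.
\]
The second term is bounded, because $\|\tau\Phi R\|\leq1$. For the first, note that $d\rho=-\rho\,d(\tau\Phi)\,\rho$, where the products are ordinary matrix products. Hence
\[
R\,d(\tau\Phi)\,R=-U\,d\rho\,U,\qquad U=R(\tau\Phi+i).
\]
The matrix $U$ is unitary, so this term is controlled.

\emph{Step 2: the trace.} Let $\Delta$ be the positively oriented contour at distance $1$ from $[0,\infty)$. For $\lambda\in\Delta$, the operator $m_\lambda=(1+\tau^2D^2)(\lambda-\tau^2D^2)^{-1}$ has norm at most $2+|\lambda|$. The Neumann series reads
\begin{align}\label{e:neumann}
(\lambda-\widehat\bA^2)^{-1}=R\,\Big(\sum_{j=0}^{q+1}m_\lambda(\Theta m_\lambda)^j\Big)R.
\end{align}
For every integer $p\geq1$,
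\begin{align}\label{e:cauchy}
\exp(-\widehat\bA^2)=\frac{(-1)^{p-1}(p-1)!}{2\pi i}\int_\Delta e^{-\lambda}(\lambda-\widehat\bA^2)^{-p}\,d\lambda.
\end{align}
Take $2p$ larger than the dimension of the fibers. Then the inclusion $H^1\to H^0$ lies in the Schatten class of exponent $2p$. By (\ref{e:R}), the Schatten norm $\|R\|_{(2p)}$ is uniformly bounded, and it is $O(\tau^{-1})$ if $\Pi=0$.

Insert (\ref{e:neumann}) into (\ref{e:cauchy}) and expand each $\Theta$ in the $dy^I$. We get finitely many terms. Each is a monomial $dy^I$ times a product of $2p$ factors $R$ and of operators whose norms are bounded by a fixed polynomial in $|\lambda|$. As $g$ is unitary, H\"older's inequality bounds the (super)trace of such a term by that polynomial times $\|R\|_{(2p)}^{2p}$. The factor $e^{-\lambda}$ makes the integral converge. This proves the first two assertions.

For the third, write $\Theta=ds\wedge\Theta_1+\Theta_0$, with $\Theta_0$ free of $ds$. Then $\Theta_1=R(\partial_s\bA_\tau(s))R=O(\tau^{-1})$. In the part of the expansion that contains $ds$, exactly one factor $\Theta$ is replaced by $ds\wedge\Theta_1$. The other factors may be left equal to $\Theta$, since $ds\wedge ds=0$. The same estimate now gains a factor $\tau^{-1}$.
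\end{proof}

\subsection{The volume of the graph}

For multi-indices with $|I|=q+1$ and $|I'|=q$, put
\[
v_I(\tau_0,\tau_1)=\int_{[\tau_0,\tau_1]\times K_0}|dy^I|,\qquad v_{I'}(\tau_0)=\int_{\{\tau_0\}\times K_0}|dy^{I'}|.
\]

\begin{lemma}\label{l:vol}
If $\Phi$ is real analytic, then $v_I(1,\infty)<\infty$ and $v_{I'}$ is bounded. If $\Phi$ is smooth, then $v_I(\tau_0,2\tau_0)+v_{I'}(\tau_0)=O(\tau_0^\var)$ for every $\var>0$.
\end{lemma}

\begin{proof}
For a $C^1$ map $f$ from an open subset of $\R^j$ to $\R^j$, the area formula says that
\begin{align}\label{e:area}
\int|\det df|=\int_{\R^j}\nu(w)\,dw,
\end{align}
where $\nu(w)$ is the number of points of $f^{-1}(w)$ at which $df$ is invertible. Such points are isolated in $f^{-1}(w)$. Our maps are bounded, so it suffices to bound $\nu$.

Let $\Phi$ be analytic, and put $t=\tau^{-1}$. Then $\rho=t(\Phi+it)^{-1}$. Each $y_j$ is thus a quotient of functions that are analytic near $[0,1]\times K_0$, with a denominator that does not vanish for $t>0$. So the graph of $y$ over $(0,1]\times K_0$ is a bounded semianalytic set. By Gabrielov's theorem \cite[Theorem 3.14]{BiM}, the fibers of a coordinate projection of such a set have a uniformly bounded number of connected components. Applying this to $y^I$ and to $(t,y^{I'})$ bounds $\nu$ in both cases, uniformly in $\tau_0$.

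Now let $\Phi$ be smooth. Fix $k\geq1$ and put $r=\tau_0^{-1/k}$. Divide $K_0$ into $O(r^{-q})$ cubes of side at most $r$. On one of them, with center $b_1$, use the coordinates $\xi=(b-b_1)/r$ and $\zeta=\tau/\tau_0\in[1,2]$. Write $\Phi=\Phi_1+\Phi_2$, where $\Phi_1$ is the Taylor polynomial of degree $k-1$ at $b_1$; it is Hermitian. Since $\Phi_2=O(r^k)$ and $\partial_b\Phi_2=O(r^{k-1})$, the matrix $\tau\Phi_2$ is bounded in $C^1$ as a function of $(\zeta,\xi)$, uniformly in $\tau_0$ and in the cube.

Let $\rho_1=(\tau\Phi_1+i)^{-1}$. The resolvent identities $\rho=(1-\rho\tau\Phi_2)\rho_1=\rho_1(1-\tau\Phi_2\rho)$ give
\[
d\rho=(1-\rho\tau\Phi_2)\,d\rho_1\,(1-\tau\Phi_2\rho)-\rho\,d(\tau\Phi_2)\,\rho.
\]
Let $y'$ be the list consisting of $\xi$, $\zeta$, and the real and imaginary parts of the entries of $\rho_1$. By the last formula, each $dy_j$ is a combination of the $dy'_m$ with uniformly bounded coefficients.

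The $y_m'$ are uniformly bounded rational functions of $(\zeta,\xi)$. Their denominators have no real zeros, and their degrees are bounded in terms of $k$ and the size of $\Phi$. By B\'ezout's inequality, a system of $j$ polynomial equations of degree at most $n$ in $j$ unknowns has at most $n^j$ nondegenerate solutions. So (\ref{e:area}), applied to sublists of $y'$, shows that each small cube contributes $O(1)$ to $v_I(\tau_0,2\tau_0)$ and to $v_{I'}(\tau_0)$. The total is $O(\tau_0^{q/k})$, and $k$ is arbitrary.
\end{proof}

\subsection{End of the proof}

Let $\alpha=\alpha_0+d\tau\wedge\alpha_1$ be a controlled scalar form. Each coefficient of $\alpha_1$, multiplied by $d\tau\wedge db^1\wedge\dots\wedge db^q$, is up to sign the top-degree part of some $\alpha\wedge db^J$. That form is controlled, because the $b^j$ are among the $y_j$. The same argument applies to $\alpha_0$ on a slice $\tau=\tau_0$. Hence
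\[
\int_{\tau_0}^{\tau_1}\|\alpha_1\|_{L^1(K_0)}\,d\tau\leq C\sum_Iv_I(\tau_0,\tau_1),\qquad
\|\alpha_0(\tau_0)\|_{L^1(K_0)}\leq C\sum_{I'}v_{I'}(\tau_0).
\]
Cover $K$ by finitely many cubes. Lemmas \ref{l:point} and \ref{l:vol} now give parts i), ii) and iv) of Theorem \ref{t:est}. Part iii) is the second assertion of Lemma \ref{l:point}, since $y=(b,\tau^{-1})$ when $\Pi=0$. \qed

\section{Proof of Theorem \ref{t:bridge}}

We use the notation of Section \ref{s:model} and work over $V^g$. In Section 5.1 we deform $\bB$ to a block diagonal superconnection, at a cost that vanishes as $\tau\to\infty$. In Section 5.2 we read off the theorem.

\subsection{Decoupling the model}

With respect to $\mE=F\oplus F^\perp$, put
\[
D(s)=\begin{pmatrix}\Psi+s^2\beta^*\delta^{-1}\beta&s\beta^*\\ s\beta&\delta\end{pmatrix},\qquad
\nabla(s)=P\nabla P+Q\nabla Q+s(P\nabla Q+Q\nabla P),
\]
and $\bA(s)=D(s)+\nabla(s)+s\mC$. The differences $D(s)-D$ and $\nabla(s)-\nabla$ are smoothing. So $\bA=ds\wedge\partial_s+\bA(s)$ is admissible, and
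\[
\bA(1)=\bB,\qquad\bA(0)=(\Psi+\nabla^F)\oplus(\delta+Q\nabla Q).
\]

\begin{lemma}\label{l:small}
The superconnection $\bA$ satisfies the hypothesis of Theorem \ref{t:est} iv) on $[0,1]\times V^g$.
\end{lemma}

\begin{proof}
For $h\in H^1$, put $x=Ph$ and $w=Qh+s\delta^{-1}\beta x$. Then
\[
D(s)h=(\Psi x+s\beta^*w,\ \delta w).
\]
By (M1), $\|w\|_0\leq C\|D(s)h\|_0$, and hence $\|\Psi x\|_0\leq C\|D(s)h\|_0$. With (\ref{e:beta}) we obtain
\[
\|\beta h\|_0+\|Qh\|_0\leq C\|D(s)h\|_0,
\]
uniformly for $s\in[0,1]$. Let $R=(1+\tau^2D(s)^2)^{-1/2}$. As $\|D(s)R\|\leq\tau^{-1}$, it follows that
\begin{align}\label{e:QR}
\|\beta R\|+\|QR\|\leq C/\tau.
\end{align}
Now
\[
\partial_s\bA_\tau(s)=\tau\left(2s\beta^*\delta^{-1}\beta+Q\beta+\beta^*Q\right)+P\nabla Q+Q\nabla P+\tau^{-1}\mC.
\]
Multiply by $R$ on both sides. Each term in the parentheses acquires two of the factors in (\ref{e:QR}) or their adjoints. The bounded operators $P\nabla Q$ and $Q\nabla P$ acquire one each. So every term is $O(\tau^{-1})$.
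\end{proof}

Put $\kappa_\tau=\cs_g(\bA_\tau)$, and let $\gamma_g$ be the form attached to $\bA$. Theorem \ref{t:est} iv), with $\var=1/2$, gives
\begin{align}\label{e:kappa}
\|\kappa_\tau\|_{L^1(V^g)}=O(\tau^{-1/2}),\qquad\int_1^\infty\|\{\gamma_g(u)\}^{ds}\|_{L^1([0,1]\times V^g)}\,du<\infty.
\end{align}

\subsection{Comparison of the eta forms}

On $\mE\oplus F^{\op}$ consider the admissible superconnection
\[
\bA'=(\delta+Q\nabla Q)\oplus(\sigma_F+\nabla^{F\oplus F^{\op}}).
\]
Its part of degree zero is the invertible operator (\ref{e:A}). By Theorem \ref{t:est} iii), its form $\gamma_g'$ decays faster than every power of $\tau$.

By (\ref{e:zero}), $\gamma_g|_{s=1}$ is the form attached to $\mF_X$, and $\gamma_g|_{s=0}$ is the sum of $\gamma'_g$ and the form attached to $(F,\Psi)$. Integrating (\ref{e:stokes}) from $1$ to $\tau$, we find that, up to a form independent of $\tau$,
\[
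\te_{g,\tau}(\mF_X)-\te_{g,\tau}(F,\Psi)=\kappa_\tau-\int_1^\tau\gamma_g'(u)\,du-d\int_1^\tau\!\!\int_0^1\{\gamma_g(u)\}^{ds}\,ds\,du.
\]
By (\ref{e:kappa}), the right side converges as a current.

Let $B'=B\oplus\nabla^{E_0}$ be the Bismut superconnection of $\mF_X'$. We join $B'_\tau$ to $B'_\tau+\tau A$ in five steps, and record the transgression of each.
\begin{enumerate}
\item Turn on $\tau\sigma_N$, arriving at $\bB_\tau\oplus\nabla^{F^{\op}}$. The transgression is $0$, by (\ref{e:zero}).
\item Follow $\bA_\tau(s)\oplus\nabla^{F^{\op}}$ from $s=1$ to $s=0$. The transgression is $-\kappa_\tau$.
\item Shrink $\tau\Psi$ to $0$. The transgression is $-\te_{g,\tau}(F,\Psi)$.
\item Turn on $\tau\sigma_F$, arriving at $\bA'_\tau$. The transgression is $0$, by (\ref{e:zero}).
\item Go straight from $\bA'_\tau$ to $B'_\tau+\tau A$. The part of degree zero is constant and invertible, so the transgression tends to $0$ uniformly, by Theorem \ref{t:est} iii).
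\end{enumerate}
By path independence and (\ref{e:kappa}),
\[
\cs_g(B'_\tau,B'_\tau+\tau A)\simeq-\te_{g,\tau}(F,\Psi).
\]
Since $\te_{g,\tau}(\mF_X')=\te_{g,\tau}(\mF_X)$, formula (\ref{e:pert}) now yields (\ref{e:bridge}). \qed

\section{Proof of Theorem \ref{t:sharp}}

Let $X=\R^2/(2\pi\Z)^2$, with its flat metric and trivial spin structure, and let $S^1=\R/2\pi\Z$ have coordinate $b$. Take the product fibration $S^1\times X\to S^1$. Given a smooth function $z=z_1+iz_2$ on $S^1$ with $|z|\leq1/2$, let $E$ be the trivial line bundle with connection $d+iz_1\,dx^1+iz_2\,dx^2$.

Here $\nabla=d$ and $\mC=0$, and $B_\tau$ splits over the Fourier modes $k\in\Z+i\Z$. For a suitable orientation of $X$ and constant basis of spinors, it acts on the $k$-th mode as the pull-back under $w=\tau(k+z)$ of the superconnection
\[
d+\begin{pmatrix}0&\bar w\\ w&0\end{pmatrix}\quad\text{on }\C\times\C^{1|1}.
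\]
The Chern character form of the latter is $(2\pi i)^{-1}e^{-|w|^2}dw\wedge d\bar w$. Therefore
\[
\gamma_1(\tau)=-\frac\tau\pi\sum_ke^{-\tau^2|k+z|^2}\,\mathrm{Im}\big(\overline{(k+z)}\,dz\big).
\]
For $k\neq0$ we have $|k+z|\geq|k|/2$, so the sum over these modes is integrable on $[1,\infty)$. It follows that
\begin{align}\label{e:wind}
\int_{S^1}\te_{1,\tau}(\mF)=\frac1{2\pi}\int_{\{z\neq0\}}\big(1-e^{-\tau^2|z|^2}\big)\,d\arg z+O(1).
\end{align}

For $j\geq1$, choose a smooth function $\chi_j\geq0$ supported in $(2^{-j},2^{1-j})$ and equal to $1$ on an interval of length $2^{-j-1}$. Put
\[
z(b)=\sum_{j\geq1}\tau_j^{-1}\chi_j(b)\,e^{in_jb},\qquad n_j=4^j\omega(\tau_j).
\]
Since $\omega(\tau)^j/\tau\to0$, we can take $\tau_j\geq j$ so large that the $j$-th summand has $C^j$ norm at most $2^{-j}$. The supports are disjoint, so $z$ is smooth and $|z|\leq1/2$.

On $\{\chi_j>0\}$ we have $d\arg z=n_j\,db$. Thus the integrand on the right of (\ref{e:wind}) is nonnegative. For $\tau\geq\tau_j$, the interval on which $\chi_j=1$ contributes at least
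\[
\frac{1-e^{-1}}{2\pi}\,2^{-j-1}n_j=\frac{1-e^{-1}}{4\pi}\,2^j\omega(\tau_j).
\]
Since $\omega\geq1$, letting $j\to\infty$ gives the first assertion. Taking $\tau=\tau_j$ gives the second. \qed

\end{document}
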